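\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fS}{\mathfrak S}
\newcommand{\cS}{\mathscr S}
\newcommand{\rS}{\overline{\mathscr S}}
\newcommand{\cU}{\mathscr U}
\newcommand{\cK}{\mathscr K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\bA}{\mathbb A}
\newcommand{\bK}{\mathbb K}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\bk}{\mathbf k}
\newcommand{\bh}{\mathbf h}
\newcommand{\bx}{\mathbf x}
\newcommand{\bfe}{\mathbf e}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\SL}{\mathrm{SL}_n}
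\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Injectivity and image of ${\rm SL}_n$ quantum trace maps for surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{${\rm SL}_n$-skein algebras, quantum trace, quantum upper cluster algebras, Weyl group actions, hives}

\begin{abstract}
Kim and Wang showed that the L\^e--Yu quantum traces for different ideal triangulations of a surface are related by quantum cluster mutations. We extend this naturality to all cluster seeds and to the Weyl reflections at punctures, and we prove a converse. If the surface has non-empty boundary, the quantum trace is injective over every ground domain, and over $\bZ[\omega^{\pm1/2}]$ its image is the Weyl-invariant part of the quantum upper cluster algebra. For such surfaces this proves conjectures of L\^e--Yu and of Huang--Wang. If the boundary is empty and there are at least two punctures, the same description holds over $\mathbb Q(\omega^{1/2})$. For empty boundary the trace is injective over any field in which $[n]!\ne0$, and it is not injective if $[k]=0$ for some $2\le k\le n/2$.
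\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Fix $n\ge2$ and a commutative domain $R$ with an invertible element $\omega^{1/2}$. Put $q=\omega^{n^2}$ and $[k]=q^{k-1}+q^{k-3}+\dots+q^{1-k}$. The two generic choices of $R$ are
$$
\bA=\bZ[\omega^{\pm1/2}],\qquad \bK=\mathbb Q(\omega^{1/2}).
$$
Let $\fS$ be a connected punctured bordered (pb) surface. As in \cite{KW}, triangulations are ideal and have no self-folded triangles, and we assume that $\fS$ has one.

The space of $\SL$-local systems on $\fS$ has been quantized in two ways. Skein theory gives the reduced stated $\SL$-skein algebra $\rS(\fS)$ \cite{Sik,LS,LY}. Cluster theory gives a balanced quantum torus $\cZ(\lambda)$ for each triangulation $\lambda$ \cite{FG,GS19}. L\^e and Yu \cite{LY} connected the two by the {\em quantum trace}
$$
\tr_\lambda\colon\rS(\fS)\to\cZ(\lambda),
$$
which had been found for $n=2$ in \cite{BW} and for $n=3$ in \cite{Dou,Kim}. The main theorem of Kim and Wang \cite{KW} is its {\em naturality}: $\tr_\lambda=\Theta_{\lambda\lambda'}\circ\tr_{\lambda'}$, where $\Theta_{\lambda\lambda'}$ is a composition of quantum cluster mutations.

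In general most seeds do not come from triangulations. Let $\cU(\fS)$ be the intersection of the balanced tori of all seeds; this is the {\em quantum upper cluster algebra}, with frozen variables inverted. Goncharov and Shen \cite{GS18,GS19} let a copy of the Weyl group act at each interior puncture by cluster transformations. Let $\cU(\fS)^W$ be the subalgebra fixed by the simple reflections (Definition \ref{def:W}). The strongest form of naturality would say that $\tr_\lambda$ is an isomorphism onto $\cU(\fS)^W$.

Parts of this statement have been conjectured. L\^e and Yu conjectured that $\tr_\lambda$ is always injective. This is known for $n\le3$ and for polygons \cite{BW,CL,Kim,LY}. For surfaces without interior punctures, Huang and Wang \cite{HW} proved that the image lies in $\cU(\fS)$, and conjectured equality when there are at least two punctures. Equality is known for $n=2$ \cite{Mu,LY22}, in the classical limit \cite{IOS}, and, by recent work of Cao, Huang and Wang \cite{CHW}, for polygons. Among surfaces with interior punctures, the closest result for general $n$ that we know is Shen's identification of the quantum group with the Weyl invariants for the once-punctured bigon \cite{Sh}.

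\begin{theorem}[main theorem]\label{thm:main}
Let $\fS$ be a connected pb surface with a triangulation $\lambda$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item {\rm(Theorems \ref{thm:seeds} and \ref{thm:W})} For $R=\bA$, the image of $\tr_\lambda$ lies in the torus of every seed and is fixed by every Weyl reflection.
\item {\rm(Theorems \ref{thm:inj} and \ref{thm:image})} If $\partial\fS\neq\emptyset$, then $\tr_\lambda$ is injective for every $R$, and for $R=\bA$ it is an isomorphism
$$
\rS(\fS)\xrightarrow{\ \cong\ }\cU(\fS)^W.
$$
\item {\rm(Theorem \ref{thm:image})} If $\partial\fS=\emptyset$ and $\fS$ has at least two punctures, then $\tr_\lambda$ is an isomorphism onto $\cU(\fS)^W$ for $R=\bK$.
\item {\rm(Propositions \ref{prop:closed} and \ref{prop:counter})} Let $\partial\fS=\emptyset$. Then $\tr_\lambda$ is injective if $R$ is a field in which $[n]!\ne0$. It is not injective if $[k]=0$ in $R$ for some $2\le k\le n/2$.
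\end{enumerate}
\end{theorem}

Thus the L\^e--Yu conjecture holds for all surfaces with boundary, and $\rS(\fS)$ is then a domain. For empty boundary it fails for every $n\ge4$ at certain roots of unity. The same examples disprove the conjecture of L\^e and Sikora \cite{LS} that splitting homomorphisms are always injective.

Huang and Wang showed that, under the hypotheses below, the image of $\tr_\lambda$ lies in the quantum cluster algebra $\mathscr A(\fS)\subset\cU(\fS)$ \cite{HW}. So part (2) proves their conjecture over $\bA$.

\begin{corollary}
Let $R=\bA$. If $\fS$ has no interior punctures and at least two boundary punctures, then $\rS(\fS)=\mathscr A(\fS)=\cU(\fS)$.
\end{corollary}

Two questions about empty boundary remain open. We do not determine the image when there is only one puncture; our definition of the reflections does not apply there. We also do not decide injectivity for the rings not covered by (4), which include $\bA$. Part (3) is false over $\bA$ for $n\ge4$ (Remark \ref{rem:integral}).

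\subsection{Main ideas}

The algebra $\rS(\fS)$ is a quotient of the stated skein algebra $\cS(\fS)$, and it is hard to see whether an element of a quotient vanishes. We replace it by the subalgebra $\cS^+(\fS)\subset\cS(\fS)$ of highest weight vectors, and show that $\rS(\fS)$ is a localization of $\cS^+(\fS)$. For $n=2$ this is the comparison with Muller's algebra in \cite{LY22}. Splitting along an edge does not preserve highest weight vectors, but the top-degree component of the split element is again one. This reduces injectivity to the triangle.

We find the image by the same induction. The point is to show that the top component of an element of $\cU(\fS)^W$ satisfies the rhombus inequalities that define hives \cite{KT}; the role of hives for these moduli spaces comes from \cite{GS15}. Each inequality is proved along one level line around one puncture. At a boundary puncture it follows from the Laurent property, and at an interior puncture from Weyl invariance. These one-dimensional arguments are modelled on the theory of $q$-characters \cite{FM,In,FH}. They work directly with the quantum algebras, and no basis of webs is needed.

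\section{Skein algebras, quantum traces and mutations}

This section fixes notation and states the known results that we use. The definitions of webs, skein algebras and balanced vectors are those of \cite[\S2]{KW}. Cutting may disconnect a surface, and our algebras are then tensor products over the components. A {\bf loop} is an edge whose two ends are at the same puncture.

\subsection{Stated skein algebras}

For a boundary puncture $p$, let $C(p)_{ij}$ be the corner arc running counterclockwise around $p$ from state $i$ to state $j$. It starts on the {\bf initial edge} $\epsilon_p$ and ends on the {\bf terminal edge} of $p$; these edges may coincide. Every boundary edge is $\epsilon_p$ for exactly one $p$, and we orient it away from the end near which $C(p)_{ij}$ starts. We call the two ends of a corner arc initial and terminal in this sense, whatever its orientation. The arc is {\bf bad} if its initial state is smaller than its terminal state, and $\rS(\fS)$ is the quotient of $\cS(\fS)$ by the bad arcs.

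The following facts are from \cite{LS}; see also \cite{LY}.
\begin{enumerate}[label={\rm(S\arabic*)}]
\item Cutting along an interior ideal arc $e$ gives a surface $\fS_e$ with new boundary edges $e',e''$, and a homomorphism $\bS_e\colon\cS(\fS)\to\cS(\fS_e)$. Splittings along disjoint arcs commute. If every component of $\fS$ has boundary, $\bS_e$ is injective.
\item The algebra of the bigon is $\cO=\cO_q(\SL)$. It is generated by the arcs $u_{ij}$ running from left state $i$ to right state $j$. Reversing webs is an automorphism of $\cO$, and it preserves the ideal $I=(u_{ij}:i<j)$. Splitting off a collar of a boundary edge $\epsilon$ gives a coaction $\delta_\epsilon\colon\cS(\fS)\to\cS(\fS)\otimes\cO$. Pushing part of a web through the boundary replaces that part by its Reshetikhin--Turaev matrix.
\item Suppose that $r$ disjoint arcs with ends on $\partial\fS$ cut $\fS$ into pieces containing exactly one puncture each. Placing bigons along them gives a linear isomorphism $\cO^{\otimes r}\to\cS(\fS)$. In particular, the $C(p)_{ij}$ generate the algebra of a polygon or a once-punctured polygon.
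\item Let two endpoints on a boundary edge be consecutive in height. Exchanging their heights gives a unit times the original web, plus multiples of webs in which the endpoint that comes earlier along the edge has a smaller state and the later one has a larger state.
\end{enumerate}

\subsection{Quantum trace maps}

Let $\cB$ be the lattice of balanced integer functions on the small vertices of $\lambda$, extended by $0$ to the punctures. The Weyl-ordered monomials $Z^\bk$, $\bk\in\cB$, form a basis of $\cZ(\lambda)$. Let $\supp f$ be the set of exponents occurring in $f$. Let $\bx_v$ be $n$ times the indicator function of $v$, and put $X_v=Z^{\bx_v}$. We write $\tr$ for the trace on either $\cS$ or $\rS$. Pulling back exponents along an edge $e$ gives an embedding $\mathcal S_e\colon\cZ(\lambda)\to\cZ(\lambda_e)$, and
\begin{equation}\label{eq:split}
\mathcal S_e\circ\tr=\tr\circ\bS_e
\end{equation}
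by \cite{LY}. We usually omit $\mathcal S_e$ from the notation.

At a corner $p$ of a triangle we use coordinates $(t,s)$ with $0\le s\le t\le n$. The {\bf level} $t$ is the distance from $p$. The initial edge is $s=0$ and the terminal edge is $s=t$. Order these points componentwise. Recording a path by the set of points on its left, the path formula \cite[Theorem 10.5]{LY} reads
\begin{equation}\label{eq:paths}
\tr\,C(p)_{ij}=\sum_LZ^{\bk_L},\qquad \bk_L(t,s)=n\mathbf 1_L(t,s)-(n-t).
\end{equation}
Here $L$ runs over the order ideals that meet the initial edge in $\{t<i\}$ and the terminal edge in $\{t<j\}$.

Number the small vertices of a boundary edge $\epsilon$ by $t=1,\dots,n-1$, and put $\mathsf w_i(t)=n\mathbf 1_{t<i}-(n-t)$. The {\bf weight} of a stated web on $\epsilon$ is a sum over its endpoints on $\epsilon$. An endpoint with state $i$ contributes $\mathsf w_i$ if the web leaves $\epsilon$ there, and $-\mathsf w_{n+1-i}$ otherwise. This is the usual grading by the weight lattice of $\SL$, and the dominant weights are the concave functions. By \eqref{eq:split} and \eqref{eq:paths}, every exponent in the trace of a web restricts on $\epsilon$ to its weight.

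The {\bf degree} of a weight, or of an exponent along an edge, is the sum of its values on that edge. An endpoint with state $i$ has degree $\frac n2(2i-n-1)$ for either orientation. Dominant weights have non-negative degree. The {\bf top component} of an element along an edge is its homogeneous component of largest degree.

Let $\fS^*$ be obtained by attaching a triangle $\tau$ to a boundary edge $\epsilon$, and let $c$ be the corner of $\tau$ whose initial edge is $\epsilon$. Prolonging strands around $c$ gives a homomorphism $x\mapsto x^*$ from $\cS(\fS)$ to $\cS(\fS^*)$. Extending an exponent to $\tau$ as a function of the level from $c$ gives an embedding of tori $f\mapsto f^*$. L\^e and Yu proved the following \cite[\S13.1]{LY}.
\begin{enumerate}[label={\rm(E)}]
\item If $\fS$ has no interior punctures and a triangle is attached to every boundary edge, the extended trace $x\mapsto\tr(x^*)$ is injective on $\cS(\fS)$.
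\end{enumerate}

\subsection{Mutations and rhombi}

We direct the arrows of the quiver from $(t,s)$ to $(t,s-1)$, $(t-1,s)$ and $(t+1,s+1)$. Both directions occur in the literature, and reversing the arrows while inverting $\omega$ does not change the torus. Ours is the direction for which the mutation rule below agrees with \eqref{eq:paths} under a flip, as one sees on a quadrilateral for $n=2$.

Let $Q$ be the signed adjacency matrix. For a mutable, that is interior, vertex $v$, put $m_v(\bk)=\frac1n\sum_wQ(v,w)\bk(w)\in\bZ$. Then $X_vZ^\bk=\mathsf q^{2m_v(\bk)}Z^\bk X_v$, where $\mathsf q$ is $q$ or $q^{-1}$ according to the normalization. Put
$$
F(X,m)=\prod_{a=1}^{|m|}\bigl(1+\mathsf q^{(2a-1)\operatorname{sgn}m}X\bigr)^{\operatorname{sgn}m}.
$$
We identify the lattices of adjacent seeds by the monomial part of the mutation \cite[\S3]{KW}. The torus of the seed mutated at $v$ then has the monomials
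$$
Z'^{\,\bk}=Z^\bk F(X_v,m_v(\bk)),
$$
and its exchange vectors are $\bx_v'=-\bx_v$ and $\bx'_w=\bx_w+\max(m_w(\bx_v),0)\,\bx_v$. An element $f\in\cZ(\lambda)$ lies in this torus if and only if:
\begin{enumerate}[label={$(L_v)$}]
\item for each $m>0$, the sum of the terms of $f$ with $m_v=m$ lies in $\cZ(\lambda)F(X_v,m)$.
\end{enumerate}
This is a separate condition on each {\bf string} $\bk+\bZ\bx_v$. It implies that, on a string with $m_v=m>0$ that meets $\supp f$, the highest and lowest points of $\supp f$ differ by at least $m\bx_v$.

For $R=\bA$ or $\bK$, the algebra $\cU(\fS)$ consists of the $f\in\cZ(\lambda)$ that satisfy all the $(L_v)$. This is \cite[Theorem 5.1]{BZ}, applied as in \cite{GS19} after enlarging $\cB$ by principal coefficients so that $(m_v)_v$ becomes surjective. By \cite{KW}, for a flip the map $\Theta_{\lambda\lambda'}$ identifies $\cZ(\lambda')$ with the torus of a seed mutation equivalent to that of $\lambda$. It intertwines the traces, preserves boundary weights, and commutes with splitting along any edge other than the flipped one. We use these maps to regard $\cU(\fS)$ as independent of $\lambda$.

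Fix a puncture $p$ and a level $1\le t\le n-1$. The arrows of level $t$ in the corners at $p$ form a {\bf level path} $v_0\to\dots\to v_r$. It is closed if $p$ is interior, and it ends on $\epsilon_p$ otherwise. The $l$-th arrow is the short diagonal of a rhombus whose other vertices $c_l$ and $d_l$ have levels $t-1$ and $t+1$. Put
$$
\rho_l(\bk)=\tfrac1n\bigl(\bk(v_{l-1})+\bk(v_l)-\bk(c_l)-\bk(d_l)\bigr)\in\bZ .
$$
Listing the arrows at a mutable vertex $v_l$ gives
\begin{equation}\label{eq:rho}
m_{v_l}=\rho_{l+1}-\rho_l .
\end{equation}
For a boundary edge $\epsilon=\epsilon_p$ we write $\beta_{\epsilon,t}=\rho_r$ for the last rhombus. On a triangle, a function of the level from one corner has zero rhombus numbers at the other two corners.

\section{Injectivity of quantum trace maps}

We first prove injectivity on highest weight vectors, and then show that this suffices when there is boundary. The last subsection treats empty boundary. The ring $R$ is arbitrary unless stated otherwise.

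\subsection{Highest weight vectors}

For a weight $\mu$, let $d^\mu\in\cO/I$ be the monomial in the $u_{ii}$ whose coaction weight is $\mu$.

\begin{definition}
An element $x$ of weight $\mu$ on $\epsilon$ is {\bf highest at $\epsilon$} if $\delta_\epsilon(x)\equiv x\otimes d^\mu$ modulo $\cS(\fS)\otimes I$. Let $\cS^+(\fS)$ be the span of the homogeneous elements that are highest at every boundary edge.
\end{definition}

This is a subalgebra, equal to $\cS(\fS)$ if $\partial\fS=\emptyset$. Splitting $x^*$ along $\epsilon$ gives $\delta_\epsilon(x)$ with the bigon placed at the corner $c$, and this sends $I$ into the ideal of bad arcs. So \eqref{eq:paths} gives
\begin{equation}\label{eq:star}
\tr(x^*)=\tr(x)^*\qquad\text{if $x$ is highest at $\epsilon$.}
\end{equation}

\begin{lemma}\label{lem:top}
If $x\in\cS^+(\fS)$, the top component of $\bS_e(x)$ along $e$ lies in $\cS^+(\fS_e)$.
\end{lemma}

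\begin{proof}
Call this component $y$. It has the same degree $h$ on $e'$ and $e''$. Splitting commutes with the coactions at the old boundary edges, so only $e'$ and $e''$ are in question.

Split $x$ along two parallel copies of $e$. The result is $\delta_{e'}\bS_e(x)$, and after a half-turn of the bigon it is also $\delta_{e''}\bS_e(x)$. The second description shows that its first tensor factors have degree at most $h$ on $e'$. The same is then true of $\delta_{e'}(y)$, which is the part of degree $h$ on $e''$.

Now $\cO/I$ is spanned by monomials in the $u_{ij}$ with $i\ge j$. So modulo $I$ the coaction never lowers the degree, and it preserves the degree only through monomials in the $u_{ii}$. Hence only such monomials occur in $\delta_{e'}(y)$ modulo $I$. By the counit axiom, the weight components of $y$ are highest at $e'$. The edge $e''$ is symmetric.
\end{proof}

\begin{proposition}\label{prop:plus}
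Let $x\in\cS^+(\fS)$ satisfy $\tr(x)=0$. Then $\bS_e(x)=0$ for every interior edge $e$. If every component of $\fS$ has boundary, then $x=0$.
\end{proposition}

\begin{proof}
We use induction on the number of interior edges. If there are none, \eqref{eq:star} and (E) give $x=0$. Otherwise, the top component of $\bS_e(x)$ lies in $\cS^+(\fS_e)$. Its trace vanishes, because the trace preserves weights. By induction it is zero, so $\bS_e(x)=0$. The last assertion follows from (S1).
\end{proof}

\subsection{Surfaces with boundary}

Let $w$ be a stated diagram that is the disjoint union of a diagram $x$ and corner arcs $\gamma_1,\dots,\gamma_N$ lying nearer to their punctures than $x$. Assume that, among the arcs at any one puncture, the heights of the initial ends decrease with the index, and so do those of the terminal ends. The heights are otherwise arbitrary. The {\bf defect} of $w$ is the sum of the initial states of the $\gamma_a$ minus the sum of their terminal states.

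\begin{lemma}\label{lem:corner}
If the defect is at most $0$, then in $\rS(\fS)$ the element $w$ is a unit multiple of $\gamma_1\cdots\gamma_Nx$. It vanishes unless the two states of each $\gamma_a$ are equal.
\end{lemma}

\begin{proof}
We can pass from $w$ to the product by exchanging heights, without exchanging two initial ends or two terminal ends. Along each edge the initial ends come first and the terminal ends come last. So by (S4) every correction term has smaller defect. A product of negative defect contains a bad arc. So does a product of defect $0$ in which some arc has unequal states. Induction on the defect finishes the proof.
\end{proof}

Let $M_{J,K}\in\cO$ be the quantum minor with rows $J$ and columns $K$, and put $J_i=\{i,\dots,n\}$. Then
\begin{equation}\label{eq:minor}
M_{K,J_i}\in I\ \text{ for }K\ne J_i,\qquad M_{J_i,J_i}\equiv u_{ii}\cdots u_{nn}\pmod I .
\end{equation}
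A minor can be placed in a strip around a boundary puncture, with either orientation and with its rows on the initial side.

By Lemma \ref{lem:corner}, a corner arc with equal states commutes in $\rS(\fS)$ with every stated web, up to a unit. Placing $M_{J_1,J_1}=1$ in a strip shows that such arcs are invertible. Call the elements obtained by placing $M_{J_i,J_i}$ in a strip {\bf frozen}. They lie in $\cS^+(\fS)$ by \eqref{eq:minor}. In $\rS(\fS)$ they are unit multiples of products of corner arcs with equal states, so they are invertible there.

\begin{proposition}\label{prop:local}
For every $x\in\rS(\fS)$ there is a product $D$ of frozen elements such that $Dx$ lies in the image of $\cS^+(\fS)$.
\end{proposition}

\begin{proof}
Frozen elements commute up to units in $\rS(\fS)$, so we may assume that $x$ is a stated web. Modify it as follows at every endpoint $z$. Suppose that $z$ lies on $\epsilon_p$ and has state $i$. Change its state to $j$, add the minor $M_{J_i\setminus\{j\},\,J_{i+1}}$ in a strip around $p$, and sum over $j\in J_i$ with the coefficients of the Laplace expansion of $M_{J_i,J_i}$ along its first column.

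Orient the strip so that its initial ends are oriented like $z$, and give them the heights immediately below $z$. Give its terminal ends consecutive heights. Order different strips at $p$ in the same way on both sides. Call the resulting element $\tilde x\in\cS(\fS)$.

On each boundary edge the endpoints of $\tilde x$ fall into blocks of consecutive heights, and the coaction is the product of the contributions of the blocks. A block consisting of $z$ and the initial ends of its strip carries the antisymmetrized states $J_i$, so it contributes the minors $M_{K,J_i}$. A block of terminal ends contributes the minors $M_{K,J_{i+1}}$, by the coproduct formula for minors. So $\tilde x\in\cS^+(\fS)$ by \eqref{eq:minor}.

Each term of $\tilde x$ has defect $\sum_z(i-j)\le0$. By Lemma \ref{lem:corner}, only the term with $j=i$ at every $z$ survives in $\rS(\fS)$. It is a unit multiple of $Dx$, with one frozen factor for each endpoint.
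\end{proof}

\begin{theorem}[injectivity]\label{thm:inj}
If $\partial\fS\ne\emptyset$, then $\tr\colon\rS(\fS)\to\cZ(\lambda)$ is injective.
\end{theorem}

\begin{proof}
Let $\tr(x)=0$. By Proposition \ref{prop:local}, $Dx$ lifts to $\cS^+(\fS)$ for an invertible $D$. The lift is zero by Proposition \ref{prop:plus}, so $x=0$.
\end{proof}

\subsection{Surfaces without boundary}

In this subsection $\partial\fS=\emptyset$. Proposition \ref{prop:plus} and \eqref{eq:split} give $\ker\tr=\ker\bS_e$ for every edge $e$. Injectivity of $\bS_e$ for generic $q$ follows from \cite{BFR}, and the classical case is in \cite{Wa}.

We use standard facts on tilting modules $T(\mu)$ and dual Weyl modules $\nabla(\mu)$; see \cite{Don}. We also use the following theorem of Poudel \cite{Po}, which rests on \cite{CKM,El}: if $[n]!$ is invertible, the Reshetikhin--Turaev functor on $n$-webs modulo the skein relations is fully faithful. Over a field, the additive idempotent completion of the web category is therefore the category of tilting modules.

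\begin{proposition}\label{prop:closed}
If $R$ is a field in which $[n]!\ne0$, then $\bS_e$ and $\tr$ are injective.
\end{proposition}

\begin{proof}
Open a boundary edge at one puncture to get a surface $\fS^\circ$, and let $\iota\colon\cS(\fS)\to\cS(\fS^\circ)$ be the induced map. It commutes with splitting, so by (S1) it suffices to show that $\iota$ is injective.

View the thickened surface as a ball with $r$ handles. Then $\cS(\fS)$ is spanned by elements $[\phi]$ with
$$
\phi\in\Hom\Bigl(\mathbf 1,\ \bigotimes_{i=1}^rT(\mu_i)\otimes T(\mu_i)^*\Bigr),
$$
and morphisms can slide along the handles. By (S2) and (S3), $\iota[\phi]\in\cO^{\otimes r}$ is obtained by taking matrix coefficients of $T(\mu_i)$ in the $i$-th factor.

Suppose that $0\neq x\in\ker\iota$. Write $x$ as a sum of such elements, one for each $(\mu_i)$, with the largest total degree of the $\mu_i$ as small as possible. The filtration of $\cO$ by highest weights has quotients $\nabla(\mu)\otimes\nabla(\mu^*)$. Hence each $\phi$ of largest total degree is killed by the projection to $\bigotimes_i\nabla(\mu_i)\otimes\nabla(\mu_i^*)$.

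Each $\nabla(\mu)$ has a finite resolution $\cdots\to T'\to T(\mu)\to\nabla(\mu)\to0$ by tilting modules, in which $T'$ has weights smaller than $\mu$. The tensor product of these $2r$ resolutions is a finite exact complex of modules with good filtrations. It therefore stays exact under $\Hom(\mathbf 1,-)$. So $\phi$ is a sum of morphisms, each factoring through $T'$ in one of its $2r$ legs. Sliding the map out of $T'$ along the handle lowers the total degree, which contradicts minimality.
\end{proof}

\begin{proposition}[failure of injectivity]\label{prop:counter}
If $[k]=0$ in $R$ for some $2\le k\le n/2$, then $\bS_e$ and $\tr$ are not injective.
\end{proposition}

\begin{proof}
Take the least such $k$, and work first over $\bA$. Let $\gamma$ be a simple cycle in the dual graph of $\lambda$, and let $e$ be an edge that it crosses. Let $y$ be the closure along $\gamma$ of the antisymmetrizer
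$$
\sum_{\sigma\in S_k}\bigl(-q^{\frac{1-n}n}\bigr)^{\ell(\sigma)}\sigma_+ ,
$$
where $\sigma_+$ is the positive permutation braid. It acts on $V^{\otimes k}$, with $V$ the standard module, as $c\,[k]!$ times the projector to $\Lambda^kV$, for a unit $c$. So $\bS_e(y)$ is $c\,[k]!\sum_{|J|=k}M_{J,J}$ placed in a strip. Thus $\bS_e(y)$ and $\tr(y)$ vanish over $R$. We must show that $y$ does not.

The thickened surface is obtained from a solid torus around $\gamma$ by attaching $1$-handles, so it embeds in a larger concentric solid torus. Cutting a web $w$ along a meridian disc gives an endomorphism $\phi_w$ of a tensor product of copies of $V$ and $V^*$. Consider the diagonal matrix of determinant one
$$
z=\bigl(\zeta q^{k-1},\zeta q^{k-3},\dots,\zeta q^{1-k},\ \zeta^{-1}q^{k-1},\dots,\zeta^{-1}q^{1-k},\ 1,\dots,1\bigr).
$$
The map $w\mapsto\operatorname{Tr}(\phi_wz)$ is a splitting followed by a character of $\cO$, so it respects the skein relations. Let $\psi(w)\in\bA$ be the coefficient of $\zeta^k$.

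We claim that $\psi$ takes values in $[k]\bA$. Restrict to the quantum group of $\mathfrak{sl}_k\times\mathfrak{sl}_k$, so that $V$ is the sum of two standard modules $V_1,V_2$ and trivial lines. Expand the tensor product accordingly. On each summand, $z$ is a power of $\zeta$ times the pivotal element. So $\psi(w)$ is a sum of quantum traces of endomorphisms of tensor products, each having a factor $V_i$ or $V_i^*$. Braid this factor to one end and take the partial trace over the others. The result is a scalar in $\bA$, so the full quantum trace is a multiple of $\dim_qV_i=[k]$. This proves the claim.

The coefficient of $\zeta^k$ in the $k$-th elementary symmetric function of $z$ is $1$, so $\psi(y)=c\,[k]!$. The $\bA$-valued functional $\psi/[k]$ extends to a functional over $R$. It takes the value $c\,[k-1]!\ne0$ on $y$.
\end{proof}

\section{Naturality under all mutations and Weyl reflections}

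From now on $R=\bA$ or $\bK$. We prove part (1) of the main theorem, and we obtain the inequalities needed for its converse.

\subsection{All seeds}

For surfaces without interior punctures the next theorem is due to Huang and Wang \cite{HW}. The reduction to a triangle or a quadrilateral is theirs.

\begin{theorem}[naturality for all seeds]\label{thm:seeds}
The image of $\tr$ lies in $\cU(\fS)$.
\end{theorem}

\begin{proof}
We check $(L_v)$. This condition defines a subalgebra, and it is unaffected by cutting along edges that do not contain $v$. So we may assume that $\fS$ is a triangle, or a quadrilateral with $v$ on its diagonal. By (S3) it suffices to treat $C(p)_{ij}$. Write $[t,s]$ for $\mathbf 1_L(t,s)$. The term $n-t$ in \eqref{eq:paths} does not contribute to $m_v$.

If $v=(t,s)$ lies inside the triangle, then
\begin{align*}
m_v(\bk_L)={}&\bigl([t,s-1]+[t-1,s]-[t-1,s-1]\bigr)\\
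&-\bigl([t,s+1]+[t+1,s]-[t+1,s+1]\bigr).
\end{align*}
If the arc crosses the diagonal, its trace is a sum over pairs of order ideals that agree on the diagonal. For $v=(t,t)_1=(t,0)_2$ we then have
$$
m_v=\bigl([t,t-1]_1-[t+1,t]_1\bigr)-\bigl([t,1]_2-[t+1,1]_2\bigr).
$$
In both cases the first bracket is at most $1$ and the second is at least $0$. If $m_v=1$, the order ideals contain every point strictly below $v$ and no point strictly above it, so $v$ can be added or removed. The terms with $m_v>0$ therefore come in pairs $Z^\bk+Z^{\bk+\bx_v}=Z^\bk F(X_v,1)$.

If the arc misses the diagonal, then $v=(n,s)$ and
\begin{equation}\label{eq:far}
m_v(\bk_L)=[n-1,s]-[n-1,s-1]\le0 .
\end{equation}
So $(L_v)$ holds in every case.
\end{proof}

\begin{lemma}\label{lem:beta}
Let $f\in\cU(\fS)$, and attach a triangle to $\epsilon$. Then $f^*\in\cU(\fS^*)$ if and only if $\beta_{\epsilon,t}\ge0$ on $\supp f$ for all $t$. This condition does not depend on the triangulation, and it holds on $\tr\,\cS^+(\fS)$.
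\end{lemma}

\begin{proof}
At the old mutable vertices, $(L_v)$ is unchanged. Inside the new triangle, $m_v=0$ on $\supp f^*$ by \eqref{eq:rho}. Let $v$ be the $t$-th vertex of $\epsilon$. Then \eqref{eq:rho} gives $m_v(\bk^*)=-\beta_{\epsilon,t}(\bk)$. The value of $\bk^*$ at $v$ is repeated on the terminal edge of $c$, so each string in direction $\bx_v$ meets $\supp f^*$ at most once. Hence $(L_v)$ holds exactly when $m_v\le0$ on $\supp f^*$.

The map $f\mapsto f^*$ commutes with flips in $\fS$, because flips preserve boundary weights and commute with splitting along $\epsilon$. This gives the independence of the triangulation. The last assertion follows from \eqref{eq:star} and Theorem \ref{thm:seeds}.
\end{proof}

\subsection{Chains}

A {\bf chain} in a seed consists of distinct mutable vertices $v_1,\dots,v_{r-1}$ and a surjective linear map $\rho=(\rho_1,\dots,\rho_r)\colon\cB\to\bZ^r$ such that
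\begin{equation}\label{eq:chain}
m_{v_i}=\rho_{i+1}-\rho_i,\qquad \rho(\bx_i)=\bfe_i+\bfe_{i+1}.
\end{equation}
Here $\bx_i=\bx_{v_i}$, and the $\bfe_i$ are the standard basis vectors. A {\bf cycle} is defined in the same way, with $r\ge2$ vertices $v_1,\dots,v_r$ and indices modulo $r$. For $\rho(\bh)=\bfe_l$, with $l\ge2$ in the case of a chain, put
$$
a(\bh)=Z^\bh+Z^{\bh-\bx_{l-1}} .
$$
Let $\cK$ be the algebra generated by these binomials and by the monomials $Z^\bh$ with $\rho(\bh)=0$.

Suppose that $\lambda$ has no loop at $p$, and cut along all interior edges not incident to $p$. The component containing $p$, its {\bf star}, is a polygon or a once-punctured polygon. In the cut surface, consecutive rhombi of a level path around $p$ form a chain, and a closed level path forms a cycle. Indeed, the vertices $v_l$ and $d_l$ are all distinct there, and $\rho(\bx_{d_l})=-\bfe_l$.

\begin{lemma}\label{lem:chain}
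Given a chain, let $f$ satisfy $(L_{v_i})$ for all $i$, and let $\rho_r\ge0$ on $\supp f$.
\begin{enumerate}[label={\rm(\alph*)}]
\item Let $\phi$ be a real linear function with $\phi(\bx_i)\ge0$ for all $i$, and with $\phi(\bx_i)>0$ for $i\in\{l-1,l\}$. Then $\rho_l\ge0$ at every point of $\supp f$ where $\phi$ is maximal.
\item If $\rho_1\le0$ on $\supp f$, then $f\in\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements that satisfy the hypotheses on $f$ form an algebra $\mathcal P$. It contains the $a(\bh)$, and the monomials $Z^\bh$ with $\rho(\bh)\in\mathbb N\bfe_1$. Call $\bk$ dominant if $\rho(\bk)\in\mathbb N^r$. For such $\bk$, a product of one of these monomials and some binomials gives $b_\bk\in\mathcal P$, equal to $Z^\bk$ plus terms with exponents in $\bk-\sum_i\mathbb N\bx_i$.

We claim that $f$ is a linear combination of the $b_\bk$. We may assume that $\supp f$ lies in one coset of $\bigoplus_i\bZ\bx_i$. Order this coset lexicographically, comparing first the coefficient of $\bx_{r-1}$, then that of $\bx_{r-2}$, and so on. Let $\bk$ be the largest point of $\supp f$, and fix $l$. Starting from $\bk^{l}=\bk$, let $\bk^{i+1}$ be the lowest point of $\supp f$ on the $\bx_i$-string through $\bk^i$.

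The point $\bk^i$ has the same coefficients of $\bx_i,\dots,\bx_{r-1}$ as $\bk$, so it is the highest point of $\supp f$ on this string. By $(L_{v_i})$, we have $\bk^{i+1}=\bk^i-j\bx_i$ with $j\ge\rho_{i+1}(\bk^i)-\rho_i(\bk^i)$. Thus $\rho_{i+1}(\bk^{i+1})\le\rho_i(\bk^i)$, and
$$
\rho_l(\bk)\ge\rho_r(\bk^r)\ge0 .
$$
So $\bk$ is dominant, and we can cancel its term with a multiple of $b_\bk$. Subtracting any $\bx_i$ lowers $\sum_l\rho_l$ by $2$, so $\supp f-\sum_i\mathbb N\bx_i$ contains only finitely many dominant points. The cancellation therefore terminates, which proves the claim.

Write $f=\sum c_\bk b_\bk$, and let $\phi(\bx_i)\ge0$ for all $i$. By triangularity, $\phi$ has the same maximum on $\supp f$ as on $\{\bk:c_\bk\ne0\}$. A point of $\supp f$ attaining it is obtained from such a $\bk$ by subtracting vectors $\bx_i$ with $\phi(\bx_i)=0$. In case (a) these do not change $\rho_l$. In case (b), take $\phi=\rho_1$. Then only $\bk$ with $\rho_1(\bk)=0$ occur, and for these $b_\bk\in\cK$.
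\end{proof}

\subsection{Cycles and Weyl reflections}

For a cycle, the monomial $Y=Z^{\bx_1+\dots+\bx_r}$ is central by \eqref{eq:chain}.

\begin{lemma}\label{lem:cycle}
Given a cycle, there is a unique automorphism $\mathsf s$ of the skew-field of fractions that fixes $\cK$ pointwise and inverts $Y$. It multiplies each monomial by a rational expression in the $X_{v_i}$.

Suppose that $f\in\cU$ and $\mathsf s(f)=f$. Let $\phi$ be linear, with $\phi(\bx_r)=1$ and $\phi(\bx_i)=0$ for $i<r$. Then $\rho_r\ge0$ at every point of $\supp f$ where $\phi$ is maximal.
\end{lemma}

\begin{proof}
Write $\deg_\phi f$ for the maximum of $\phi$ on $\supp f$, and extend it multiplicatively to the skew-field. The last assertion follows from
\begin{equation}\label{eq:deg}
\deg_{\phi-\rho_r}f\le\deg_\phi f .
\end{equation}
We prove this inequality and the first two assertions by induction on $r$.

Let $r\ge3$, and mutate at $v_1$. Then $\bx_r'=\bx_r+\bx_1$, and $\bx_i'=\bx_i$ for $1<i<r$. So $v_2,\dots,v_r$ and $\rho'=(\rho_2,\dots,\rho_r)$ form a cycle in the new seed, with the same $Y$. The mutation rule gives
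$$
Z'^{\,\bk}=Z^\bk,\qquad Z'^{\,\bk}=Z^\bk+Z^{\bk+\bx_1},\qquad Z^\bk=Z'^{\,\bk}+Z'^{\,\bk+\bx_1}
$$
for $m_{v_1}(\bk)=0,1,-1$ respectively. Hence, for $\rho(\bh)=\bfe_l$,
$$
a(\bh)=\begin{cases}
a'(\bh+\bx_1)+Z'^{\,\bh}&l=1,\\
Z'^{\,\bh-\bx_1}&l=2,\\
a'(\bh)+Z'^{\,\bh+\bx_1-\bx_2}&l=3,\\
a'(\bh)&l>3.
\end{cases}
$$
The three monomials on the right have exponents in $\ker\rho'$. This lattice is generated by $\ker\rho$ and the exponent in the second line. So $\cK$ and $\cK'$ generate the same skew-field. Both $\phi$ and $\phi-\rho_r$ vanish on $\bx_1$, so the mutation does not change the two degree functions in \eqref{eq:deg}. This reduces everything to $r=2$.

For $r=2$, put $\sigma(\bk)=\bk-\rho_2(\bk)\bx_1-\rho_1(\bk)\bx_2$. Since $m_{v_1}=\rho_2-\rho_1=-m_{v_2}$, this automorphism of $\cB$ preserves the commutation form. Define
$$
\mathsf s(Z^\bk)=Z^{\sigma(\bk)}F(X_{v_1},m_{v_1}(\bk))\,F(X_{v_2},m_{v_2}(\bk)).
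$$
This is a monomial automorphism followed by the automorphism parts of two mutations. It inverts $Y$ and fixes the monomials with $\rho=0$. For $\rho(\bh)=\bfe_2$,
$$
\mathsf s(a(\bh))=\bigl(Z^{\bh-\bx_1}+Z^{\bh-\bx_1+\bx_2}\bigr)F(X_{v_2},-1)F(X_{v_1},1)=a(\bh),
$$
and the case $\rho(\bh)=\bfe_1$ is symmetric.

For uniqueness, write $\bx_1=\bh_1+\bh_2$ with $\rho(\bh_l)=\bfe_l$. Up to monomials with $\rho=0$, the product $a(\bh_1)a(\bh_2)$ equals $X_{v_1}(c+c'Y^{-1})$ for units $c,c'$. So the skew-field generated by $\cK$ and $Y$ contains $X_{v_1}$ and $X_{v_2}$. It then contains $Z^{\bh_1}$ and $Z^{\bh_2}$, hence every monomial.

Finally, $\phi-\rho_2$ takes the values $-1$ and $0$ on $\bx_1$ and $\bx_2$. Both factors $F$ therefore have degree $0$ for it, and $\deg_{\phi-\rho_2}\mathsf s(Z^\bk)=\phi(\bk)$. Since $f$ is Laurent in this seed and $f=\mathsf s(f)$, we obtain \eqref{eq:deg}.
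\end{proof}

\begin{definition}\label{def:W}
Let $p$ be an interior puncture at which $\lambda$ has no loop. The {\bf Weyl reflection} $\mathsf s_{p,t}$ is the automorphism of Lemma \ref{lem:cycle} for the cycle of level $t$ in the star of $p$, restricted to the skew-field of $\cZ(\lambda)$. Let $\cU(\fS)^W$ consist of the elements of $\cU(\fS)$ fixed by all these reflections, for all such $p$ and $\lambda$.
\end{definition}

The proof of Lemma \ref{lem:cycle} builds $\mathsf s_{p,t}$ from the mutations at $v_1,\dots,v_r$, the transposition of $v_{r-1}$ and $v_r$, and the mutations at $v_{r-2},\dots,v_1$. This is the sequence by which Goncharov and Shen realize a simple reflection at $p$ \cite{GS18}; see also \cite{In}. We will use only Lemma \ref{lem:cycle}.

\begin{theorem}[Weyl invariance]\label{thm:W}
The image of $\tr$ is fixed by every $\mathsf s_{p,t}$.
\end{theorem}

\begin{proof}
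By \eqref{eq:split} we may assume that $\fS$ is the star of $p$. By (S3) it suffices to treat a corner arc $x$. This arc crosses only one of the edges at $p$. Choose another such edge $e_0$, and number the cycle so that $v_r\in e_0$.

Each triangle adjacent to $e_0$ either misses $x$ or meets it at the corner opposite to $e_0$. The exponents of $\tr(x)$ vanish on $e_0$, so the contributions of these two triangles to $m_{v_r}$ are $\rho_1$ and $-\rho_r$. Both are at most $0$, by \eqref{eq:far}. Theorem \ref{thm:seeds} and Lemma \ref{lem:chain}(b), applied to the chain $v_1,\dots,v_{r-1}$, give $\tr(x)\in\cK$.
\end{proof}

\section{The image of the quantum trace}

We first identify the image of $\cS^+(\fS)$ by induction on the number of interior edges, and then remove the auxiliary hypotheses. Until the last step we work over $\bK$, where $\cO$-comodules are semisimple.

Call $\lambda$ {\bf good} if it has no loop at an interior puncture and no boundary edge is a loop. For good $\lambda$, let $\cU^+(\lambda)$ consist of the $f\in\cU(\fS)$ that are fixed by the reflections of $\lambda$ and have all $\beta_{\epsilon,t}\ge0$ on their support.

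\begin{proposition}\label{prop:main}
If every component of $\fS$ has boundary and $\lambda$ is good, then $\tr\colon\cS^+(\fS)\to\cU^+(\lambda)$ is bijective.
\end{proposition}

The map is well defined by Theorems \ref{thm:seeds} and \ref{thm:W} and Lemma \ref{lem:beta}. It is injective by Proposition \ref{prop:plus}. Only surjectivity remains.

\subsection{The case of a triangle}

\begin{lemma}\label{lem:triangle}
Proposition \ref{prop:main} holds for a triangle, and hence for a disjoint union of triangles.
\end{lemma}

\begin{proof}
Both sides are graded by the weights $\mu_1,\mu_2,\mu_3$ on the three edges; fix these. Choose an injective linear map $\phi\colon\cB\to\mathbb R$ that is positive on every $\bx_v$. Apply Lemma \ref{lem:chain}(a) to each level path at each corner. It shows that the $\phi$-leading exponent of any nonzero $f\in\cU^+(\lambda)$ has all its rhombus numbers non-negative.

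After division by $n$ and subtraction of an affine function, such exponents are exactly the integer hives with boundary $\mu_1,\mu_2,\mu_3$. There are none unless the $\mu_i$ are dominant. In that case, by \cite{KT}, their number is
$$
\dim\,(V_{\mu_1}\otimes V_{\mu_2}\otimes V_{\mu_3})^{\SL}.
$$
This bounds the dimension of the graded piece of $\cU^+(\lambda)$.

By (S3), applied to two corner arcs, and the Peter--Weyl decomposition, $\cS(\fS)$ is the sum of the modules $V_{\mu_1}\boxtimes V_{\mu_2}\boxtimes(V_{\mu_1}^*\otimes V_{\mu_2}^*)$ for the three coactions. So the graded piece of $\cS^+(\fS)$ has exactly the displayed dimension. Injectivity now gives surjectivity.
\end{proof}

\subsection{Cutting along an edge}

\begin{lemma}\label{lem:down}
Let $e$ be an interior edge of $\lambda$ that is not a loop. Assume one of the following:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\lambda$ is good and $f\in\cU^+(\lambda)$;
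\item $\partial\fS=\emptyset$, $f\in\cU(\fS)^W$, all loops of $\lambda$ are at one end $p_0$ of $e$, and at least two edges at $p_0$ are not loops.
\end{enumerate}
Then $\lambda_e$ is good, and the top component $f_{\rm top}$ of $f$ along $e$ lies in $\cU^+(\lambda_e)$.
\end{lemma}

\begin{proof}
Both ends of $e$ become boundary punctures, and $e',e''$ are not loops, so $\lambda_e$ is good. The conditions $(L_v)$ for $v\notin e$ are homogeneous for the degree along $e$. So are the reflections at the remaining interior punctures. These conditions, and the old boundary inequalities, therefore pass to $f_{\rm top}$.

Each of $e',e''$ is the initial edge of a puncture lying over one end $p$ of $e$. Its function $\beta_{\cdot,t}$ is the rhombus that comes just before $e$ on the level path around $p$. We must show that this rhombus is non-negative on $\supp f_{\rm top}$.

First we remove the loops at $p$. If there are any, one of them is a side of a triangle having a vertex other than $p$, since the component of $p$ has another puncture. Flipping this loop reduces the number of loops at $p$, and it lowers the valence only at $p$. It creates no self-folded triangle, because $p$ is either a boundary puncture or the puncture $p_0$ of (b). These flips commute with taking the top component along $e$. By Lemma \ref{lem:beta} they do not affect the boundary inequalities on $\fS$ or on $\fS_e$. So we may assume that there is no loop at $p$, and pass to the star of $p$.

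Let $\phi$ be $\frac1n$ times the degree along $e$. If $p$ is a boundary puncture, take the chain that begins with the rhombus just before $e$ and ends with $\beta_{\epsilon_p,t}$. Its only vertex on $e$ is $v_1$, so Lemma \ref{lem:chain}(a) with $l=1$ gives the inequality. If $p$ is interior, number the cycle so that $v_r\in e$. Then Lemma \ref{lem:cycle} gives the inequality.
\end{proof}

\begin{lemma}\label{lem:up}
Let $0\neq y\in\cS^+(\fS_e)$ have the same weight on $e'$ and $e''$, as a function on the small vertices of $e$. Then $y$ is the top component of $\bS_e(x)$ for some $x\in\cS^+(\fS)$.
\end{lemma}

\begin{proof}
The image of $\bS_e$ is the cotensor product, that is, the subspace on which $\delta_{e'}$ and $\delta_{e''}$ agree after a half-turn of the bigon (compare \cite[\S8]{LS}). We recall why it contains this subspace.

Take a diagram in $\fS_e$ whose states are fixed away from $e'\cup e''$. Filling in the missing states gives a map of comodules $E'\otimes E''\to\cS(\fS_e)$, where $E',E''$ are tensor products of copies of $V$ and $V^*$. The images of these maps span. By semisimplicity, the cotensor product is spanned by the images of the cotensor products of $E'$ and $E''$. These are spaces of intertwiners, so they are spanned by matrices of webs. Inserting such a web in a collar of $e$ gives the required preimage, by (S2).

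Under the two coactions, $y$ generates an outer tensor product of two simple comodules. They have the same highest weight as functions on $e$, so by Schur's lemma their cotensor product is a line. It is spanned by the sum over a pair of dual weight bases, and the top component of this sum is a nonzero multiple of $y$. This gives $x$ such that $\bS_e(x)$ has top component $y$ and is highest at the old boundary edges. Since $\bS_e$ is injective and commutes with the coactions at those edges, $x\in\cS^+(\fS)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We use induction on the number of interior edges, starting from Lemma \ref{lem:triangle}. We need an interior edge $e$ that is not a loop. If there is an interior puncture, take any edge at it. Otherwise $\cU^+(\lambda)$ is independent of $\lambda$, by Lemma \ref{lem:beta}. If all interior edges are loops, a triangle with a boundary side, in a component that is not a triangle, has exactly two boundary sides. Flipping its third side gives a suitable $e$.

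Let $0\ne f\in\cU^+(\lambda)$. By Lemma \ref{lem:down} and induction, $f_{\rm top}=\tr(y)$ for some $y\in\cS^+(\fS_e)$. The weights of $y$ are dominant, so $f_{\rm top}$ has non-negative degree along $e$. Each weight component of $y$ has equal weights on $e'$ and $e''$. Lemma \ref{lem:up}, applied to these components, gives $x\in\cS^+(\fS)$ such that $f-\tr(x)$ is zero or has smaller top degree. This difference again lies in $\cU^+(\lambda)$. Since the top degree is always a non-negative half-integer, finitely many such steps reduce $f$ to $0$.
\end{proof}

\subsection{Proof of the description of the image}

\begin{theorem}[image of the quantum trace]\label{thm:image}
The map $\tr\colon\rS(\fS)\to\cU(\fS)^W$ is an isomorphism in each of the following cases:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\partial\fS\ne\emptyset$, and $R=\bA$ or $\bK$;
\item $\partial\fS=\emptyset$, $\fS$ has at least two punctures, and $R=\bK$.
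\end{enumerate}
\end{theorem}

\begin{proof}
Injectivity is Theorem \ref{thm:inj} and Proposition \ref{prop:closed}. For surjectivity we choose $\lambda$ as follows. Triangulate a surface of the same type with as few interior punctures as possible. Then insert the other punctures one at a time, joining each to the three corners of a triangle. If $\partial\fS\neq\emptyset$, we start from a surface without interior punctures, the once-punctured bigon or the twice-punctured monogon. The result has no loop at an interior puncture. If $\partial\fS=\emptyset$, we start from a once-punctured surface or the thrice-punctured sphere. The result satisfies the conditions on $\lambda$ in Lemma \ref{lem:down}(b), for a suitable edge $e$.

In case (b), Proposition \ref{prop:main} applies to $(\fS_e,\lambda_e)$. The last paragraph of its proof, with Lemma \ref{lem:down}(b), then shows that every $f\in\cU(\fS)^W$ lies in the image.

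Consider case (a) with $R=\bK$. By \eqref{eq:split}, \eqref{eq:paths} and Lemma \ref{lem:corner}, the trace of $C(p)_{j+1,j+1}\cdots C(p)_{nn}$ is a unit times a monomial. Its exponent is the sum, over the corners at $p$, of the function $\min\bigl((n-j)t,\,j(n-t)\bigr)$ of the level $t$. On this exponent $\beta_{\epsilon_p,j}=1$, and every other $\beta_{\epsilon,t}$ is $0$. Multiplying by invertible elements of the image, we can therefore make all $\beta_{\epsilon,t}$ non-negative on any given support.

Let $f\in\cU(\fS)^W$. We may assume that $f$ is homogeneous for the boundary weights and that all $\beta_{\epsilon,t}\ge0$ on its support. Attach a triangle to each boundary edge that is a loop. The resulting triangulation $\lambda^*$ of $\fS^*$ is good. By Lemma \ref{lem:beta}, $f^*\in\cU(\fS^*)$. It is fixed by the reflections of $\lambda^*$, since the stars of the interior punctures have not changed.

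After another multiplication as above, Proposition \ref{prop:main} gives $f^*\in\tr\,\rS(\fS^*)$. Now split off the attached triangles. By \eqref{eq:split}, the tensor product of $f$ with a monomial lies in the tensor product of $\tr\,\rS(\fS)$ with the tori of these triangles. Hence $f\in\tr\,\rS(\fS)$.

Finally, let $R=\bA$ and $f\in\cU(\fS)^W$. We have shown that $cf=\tr(x)$ for some $x\in\rS(\fS)$ and $0\ne c\in\bA$. Let $\pi$ be a prime factor of $c$. Then $x$ has trace zero over the domain $\bA/\pi$. Theorem \ref{thm:inj} for this domain gives $x\in\pi\rS(\fS)$, so we can cancel $\pi$. Since $\bA$ is a unique factorization domain, repeating this shows that $f$ lies in the image.
\end{proof}

\begin{remark}\label{rem:integral}
For $\partial\fS=\emptyset$ and $n\ge4$, the trace is not onto $\cU(\fS)^W$ over $\bA$. Take $y$ and $\psi$ from the proof of Proposition \ref{prop:counter}, with $k=2$. Then $\tr(y)/[2]$ lies in $\cU(\fS)^W$. If it were $\tr(w)$, then $y-[2]w$ would be torsion, by Proposition \ref{prop:closed} over $\bK$. So $\psi(w)$ would be a unit, whereas $\psi$ takes values in $[2]\bA$.
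\end{remark}

\end{document}
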